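\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Analytical study of the maximum Li density in carbon nanotube ropes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest Li content of a single-walled nanotube rope at a
given potential $V$, over all tube radii and cross sections, by an exact
analysis of a continuum model. Li stored at positive potential is under
tension and buckles wide tubes. As a result the density is bounded by a
function that grows only as $V^{-1/3}$, however strongly the wall binds Li,
instead of the $V^{-1}$ allowed by rigid pores. The bound is attained at low
potential. With parameters taken from published first principles results,
the flat potential known up to about LiC$_2$ is predicted to extend to
Li$_{0.84}$C, at 72 mV, in ropes of 2.1 nm tubes. No wider tube saturates at
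constant potential.
\end{abstract}

\maketitle

Ropes of single-walled carbon nanotubes (SWNTs) contain much more empty space
than graphite and have long been considered as hosts for lithium. From first
principles calculations on tubes up to (10,10), Zhao, Buldum, Han and Lu
\cite{zhao} concluded that the intercalation potential of a rope stays close
to that of graphite up to about LiC$_2$, with saturation near Li$_{0.6}$C.
Experiments on opened tubes later reached a reversible capacity of LiC$_3$
\cite{shimoda}, and molecular dynamics of bundles gave LiC$_{2.1}$ \cite{md}.

In subsequent theoretical work, Li was found to condense inside a tube into
coaxial shells, in an amount that increases with the diameter \cite{xia}.
Recent studies of Na in nanotubes and model pores show that wider pores hold
more metal, at a potential roughly proportional to the inverse diameter
\cite{radchenko,usuga}. In this picture the capacity has no limit other than
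a kinetic one. However, a wetting liquid can deform an elastic tube
\cite{cohen,yang}, and to our knowledge the consequence for storage capacity
has not been worked out. Several questions thus remain: (1) how far beyond
LiC$_2$ the flat potential can extend; (2) how much Li a rope can hold at a
prescribed potential; (3) which diameter is best; (4) whether stronger
binding to the wall can lift the limit. In this letter, we answer them within
a continuum model of the filled rope. The derivations are exact for that
model. The numbers are its predictions, and they have not been tested by
atomistic calculation or experiment.

The cross section of each tube is modeled by an inextensible simple closed
curve of length $L=2\pi R$. It encloses an area $A$ and has bending energy
$B=\frac{D}{2}\oint\kappa^2ds$ per unit tube length, where $\kappa$ is the
curvature. No symmetry or convexity is assumed. We write
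\begin{equation}
a=\frac{A}{\pi R^2},\qquad b=\frac{BR}{\pi D}.
\end{equation}
The isoperimetric and Cauchy--Schwarz inequalities give $a\le1\le b$, with
equality only for the circle. Neighboring walls are separated by a gap
$\delta$, so that a tube with its half of the gap occupies the area
$A+L\delta/2+\pi\delta^2/4$. These areas are taken to cover the fraction
$\phi=\pi/\sqrt{12}$ of the rope, which is exact for close-packed circles and
ellipses. We treat $R\ge\delta/2$ as a continuous variable.

Since the inside and the interstitial sites have similar energies
\cite{zhao}, each part of the rope is taken to be either empty or filled. In
the filled state Li has the number density $\rho$ and the energy of the bulk
metal, apart from two interface terms. The wall excludes Li from an effective
thickness $t$, and contact with Li lowers the energy by $w$ per carbon atom.
Charge transfer and screening at the wall are contained in $t$ and $w$. With
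$\sigma$ carbon atoms per unit wall area, the filled rope Li$_x$C has
\begin{equation}
x=\frac{\rho}{\sigma}
\left[\frac{aR+\delta+\delta^2/4R}{2\phi}-t\right].
\label{x}
\end{equation}
For round tubes this is the saturation density
\begin{equation}
X(R)=\frac{\rho}{\sigma}\left[\frac{(R+\delta/2)^2}{2\phi R}-t\right],
\label{X}
\end{equation}
which increases with $R$. At a potential $V>0$ against Li metal, the grand
potential per carbon atom relative to the empty round rope is
\begin{equation}
\Omega=\frac{D(b-1)}{2\sigma R^2}-w+eVx .
\label{omega}
\end{equation}
The equilibrium state is the one of lowest $\Omega$, the empty rope having
$\Omega=0$.

We use $\rho=0.0463$ \AA$^{-3}$, $\sigma=0.382$ \AA$^{-2}$ and $D=1.44$ eV
\cite{wei}. The other parameters come from the (10,10) rope of
Ref.~\cite{zhao}. Its radius of 6.78 \AA\ and lattice constant of 18.0 \AA\
give $\delta=4.44$ \AA, and saturation at $x=0.6$ gives $t=1.64$ \AA. Its
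potential, described there as graphite-like and about 0.1 eV from bulk Li, is
read as $+0.1$ V, so that $w=0.06$ eV. Note that $t<\delta/2\phi$. Hence
Eq.~(\ref{x}) is positive for every shape, and $X(R)/R$ decreases with $R$.

The value of $t$ can be checked from geometry. The Li sites next to the wall
in Ref.~\cite{zhao} lie 1.8 \AA\ inside it and 1.9--2.2 \AA\ outside it.
Subtracting the 2.5 \AA\ spacing of Li(110) planes from the sum of the two
distances gives $t=1.2$--$1.5$ \AA, or $X=0.62$--$0.65$ without any fit. The
reported saturation is therefore close to the point at which the cell is full
of Li at metallic density. With the same gap, Eq.~(\ref{X}) gives only 0.44
and 0.48 for the (10,0) and (12,0) ropes, for which Ref.~\cite{zhao} also
quotes about 0.6. A continuum is least reliable for such narrow tubes, and our
predictions concern tubes wider than (10,10).

To see why the radius cannot be increased at will, note that the last term of
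Eq.~(\ref{omega}) favors a small volume. The stored Li is under a tension
$\rho eV$, which is 0.74 GPa at 0.1 V. Define
\begin{equation}
R_c=\left(\frac{3\phi D}{\rho eV}\right)^{1/3},\qquad z=\frac{R}{R_c},
\label{Rc}
\end{equation}
where $3\phi D/\rho=84.6$ eV\,\AA$^3$. We consider anode potentials,
$V\le0.2$ V, for which $R_c$ is well above $\delta/2$. Apart from terms
independent of the shape, $\Omega$ equals $D/2\sigma R^2$ times
\begin{equation}
F=b+3z^3a .
\end{equation}
This is the energy of an elastic ring under pressure, and $z=1$ is its
classical buckling threshold \cite{ring}. The threshold alone does not bound
the capacity, since a wide buckled tube might still hold more Li than a narrow
round one. We show that it never does. In a filled rope at equilibrium,
\begin{equation}
a=1\quad (z<1),\qquad a\le 1/z\quad (z\ge1),
\label{shape}
\end{equation}
and the circle is still a minimum at $z=1$.

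The proof rests on the inequality
\begin{equation}
b+3a\ge4,
\label{key}
\end{equation}
which holds for every cross section. Global minima of the ring energy have
been studied before \cite{watanabe}, and we claim no priority for
Eq.~(\ref{key}). A short derivation is obtained by combining Gage's bisection
of a curve \cite{gage} with Fourier identities of the Hurwitz type
\cite{fourier}.

Set $R=1$ and let $\theta(s)$ be the tangent angle, with
$\theta(s+2\pi)=\theta(s)+2\pi$. The continuous function
$g(s)=\theta(s+\pi)-\theta(s)-\pi$ obeys $g(s+\pi)=-g(s)$, so it vanishes at
some $s_0$. Cut the curve at $s_0$ and $s_0+\pi$, and put the origin midway
between these two points. Each half, joined to its image under inversion in
the origin, forms a closed curve of length $2\pi$ with a continuous tangent
and total turning $2\pi$. The original $b$ and $a$ are the averages of their
values on these two curves, areas being counted with sign. It is therefore
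enough to treat curves, possibly self-intersecting, whose tangent reverses
under $s\to s+\pi$. For these, $e^{i\theta}=\sum_kc_ke^{iks}$ contains odd $k$
only. Parseval's formula, applied to the length, the total turning, the
bending energy and the area, gives
\begin{equation}
\sum_k|c_k|^2=\sum_kk|c_k|^2=1,\qquad
b=\sum_kk^2|c_k|^2,\qquad a=\sum_k\frac{|c_k|^2}{k}.
\label{parseval}
\end{equation}
Writing $4=\sum_k(3k+1)|c_k|^2$, we obtain
\begin{equation}
b+3a-4=\sum_{k\ {\rm odd}}\frac{(k^2-1)(k-3)}{k}\,|c_k|^2 .
\end{equation}
No odd $k$ has a negative coefficient, which proves Eq.~(\ref{key}).

For $z\le1$ it follows that $F=(b+3a)-3(1-z^3)a\ge1+3z^3$. This is the value
for the circle, and for $z<1$ equality requires $a=1$. For $z>1$,
Eq.~(\ref{key}) gives $F\ge4+3(z^3-1)a$. Any shape with $a>1/z$ thus has
$F>F_0$, where
\begin{equation}
F_0=4+3z^2-\frac3z=1+3z^3-3(z^3-1)\left(1-\frac1z\right).
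\end{equation}
To exclude all such shapes, we need only find one shape with $F\le F_0$ for
each $z>1$.

For $1<z\le6/5$ take $\theta=s+\beta\sin2s$ with
$\beta^2=\frac34(1-z^{-3})$, so that $\beta<0.57$. The curve is closed by
symmetry. It is also simple: since $|e^{i\theta}-e^{is}|\le\beta$, the ends of
an arc of length $l\le\pi$ are at least $(2/\pi-\beta)l>0$ apart. We have
$b=1+2\beta^2$, and the coefficients are Bessel functions,
$c_{1+2j}=J_j(\beta)$. Every term of $1-a=\sum_k(1-1/k)|c_k|^2$ is
nonnegative. Keeping $k=-1,3$ and using $J_1\ge\beta/2-\beta^3/16$ gives
$1-a\ge\frac83J_1^2\ge\frac23\beta^2(1-\beta^2/4)$. Hence
\begin{equation}
F\le1+3z^3-2(z^3-1)\beta^2+\tfrac12z^3\beta^4
=1+3z^3-\tfrac{39}{32}(z^3-1)(1-z^{-3}).
\end{equation}
This is below $F_0$, because
$\frac{39}{32}(1+z^{-1}+z^{-2})\ge\frac{39}{32}\cdot\frac{91}{36}>3$.

For $z\ge6/5$ take a stadium, made of two parallel segments and two
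semicircles of radius $\lambda R_c$. It has
\begin{equation}
b=\frac z\lambda,\qquad a=\frac{2\lambda}{z}-\frac{\lambda^2}{z^2},
\label{stadium}
\end{equation}
so that $F_0-F=(3-6\lambda)z^2+(3\lambda^2-1/\lambda)z+4-3/z$. With
$\lambda=1/2$ this equals $(5z-6)(2-z)/4z$, which is nonnegative for
$6/5\le z\le2$. With $\lambda=1/3$ it equals $(z-4/3)^2+20/9-3/z$, which is
positive for $z\ge2$. The proof of Eq.~(\ref{shape}) is complete.

We can now find the maximum density. For $R\le R_c$ we have
$x\le X(R)\le X(R_c)$. For $R>R_c$, Eq.~(\ref{shape}) gives $aR\le R_c$, and
Eq.~(\ref{x}) gives $x<X(R_c)$. In addition, a filled rope is stable only if
$\Omega\le0$, which requires $eVx\le w$. For $w>0$, every rope in equilibrium
therefore obeys
\begin{equation}
x\le x_{\max}(V)=\min\left\{\frac{w}{eV},\ X(R_c)\right\}.
\label{main}
\end{equation}
The first entry is the capillary limit of rigid pores. The second is a
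mechanical limit. It does not contain $w$, and it grows only as $V^{-1/3}$ at
low potential.

The bound is sharp. A round rope has $\Omega=0$ at a potential $V_f$ and
buckles above a potential $V_b$, where
\begin{equation}
eV_f=\frac{w}{X(R)},\qquad eV_b=\frac{3\phi D}{\rho R^3}.
\label{Vf}
\end{equation}
Since $X(R)/R^3$ decreases, the two cross once, at the radius $R^*$ given by
\begin{equation}
\rho wR^{*3}=3\phi D\,X(R^*).
\label{Rstar}
\end{equation}
Call their common value $V^*$. For $V\le V^*$, the rope with $R=R_c\ge R^*$
has $V=V_b\le V_f$. It is filled and round, and holds $x=X(R_c)$. For
$V^*\le V\le w/eX(\delta/2)$, the rope with $X(R)=w/eV$ has $V=V_f\le V_b$, and
its filled round state holds $x=w/eV$. Thus Eq.~(\ref{main}) is attained at
every potential up to $w/eX(\delta/2)=0.15$ V.

Values are listed in Table I. At 20 mV rigid pores would allow Li$_3$C,
whereas a rope holds at most Li$_{1.2}$C. At 0.1 V, no increase of $w$ can
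take a rope beyond Li$_{0.77}$C as long as $D$, $t$ and $\delta$ are unchanged.

\begin{table}
\caption{The two limits in Eq.~(\ref{main}) and the maximum density of
Li$_x$C over all radii and shapes, for $w=0.06$ eV. The second column of
numbers is at $V^*$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$V$ (mV)                  & 100  & 71.8 & 50   & 20   \\ \hline
$R_c$ (\AA)               & 9.5  & 10.6 & 11.9 & 16.2 \\
Rigid-pore limit $w/eV$   & 0.60 & 0.84 & 1.20 & 3.00 \\
Mechanical limit $X(R_c)$ & 0.77 & 0.84 & 0.92 & 1.20 \\
$x_{\max}$                & 0.60 & 0.84 & 0.92 & 1.20 \\
\end{tabular}
\end{ruledtabular}
\end{table}

The same two potentials decide whether the intercalation curve is flat. For
$R\le R^*$ the rope is filled and round at all $V<V_f$. At $V_f$ every filled
shape has $\Omega\ge0$, and since $x>0$ the rope is empty at all higher
potentials. The whole range $0<x<X(R)$ is then a two-phase region at the
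single potential $V_f$. For $R>R^*$ the rope is already filled throughout
$V_b<V<V_f$, but its tubes are flattened, with $a\le(V_b/V)^{1/3}$. It
saturates only when the potential has dropped to $V_b$. The largest saturation
density that can be reached at constant potential is thus $X(R^*)$.
Equation~(\ref{Rstar}) gives
\begin{equation}
R^*=10.6\ \text{\AA},\qquad X(R^*)=0.84,\qquad V^*=72\ \text{mV}.
\end{equation}
This is Li$_5$C$_6$, five times the density of graphite and 40\% above the
saturation density of Ref.~\cite{zhao}. The potential is about 30 mV lower
than in the (10,10) rope and close to the 85 mV of the last plateau of
graphite \cite{ohzuku}.

In Table II we compare several armchair ropes. The (10,10) rope fills far
below its buckling potential, in accord with the small deformation reported in
Ref.~\cite{zhao}. The widest armchair tube that saturates at constant
potential is (15,15). Wider tubes should flatten when they take up Li and
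become round again at $V_b$, which could be tested by diffraction during
charging.

\begin{table}
\caption{Saturation density and the potentials of Eq.~(\ref{Vf}) for armchair
ropes. The values of $X$ and $V_f$ for (10,10) are inputs. The potential is
flat up to saturation if $V_f\le V_b$.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Nanotube   & (10,10) & (12,12) & (15,15) & (16,16) & (20,20) \\ \hline
$R$ (\AA)  & 6.78    & 8.14    & 10.17   & 10.85   & 13.56   \\
$X(R)$     & 0.60    & 0.68    & 0.81    & 0.85    & 1.03    \\
$V_f$ (mV) & 100     & 88      & 74      & 70      & 58      \\
$V_b$ (mV) & 272     & 157     & 80      & 66      & 34      \\
\end{tabular}
\end{ruledtabular}
\end{table}

To see how much the mechanical limit depends on the model, we now allow any
packing of the tubes, partial filling, and further interactions such as
adhesion between walls or shell effects in the Li. We keep only two
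assumptions. First, no state is bound by more than $w+u$ per carbon atom,
relative to the empty round rope and bulk Li. Here $u\ge0$ measures the
further interactions. Repacking and partial filling by themselves add no
wetted wall, and so have $u=0$. Second, filled ropes of circles and of
stadiums have a grand potential no larger than Eq.~(\ref{omega}). The packing
needed for this exists: cutting a close packing of disks along parallel rows
of centers and inserting fully covered strips gives a packing of stadiums of
density at least $\phi$. Under these assumptions,
\begin{equation}
x\le X(1.12R_c)+\frac{u}{eV}.
\label{robust}
\end{equation}

Indeed, an equilibrium state satisfies $eVx-w-u\le\Omega_{\rm trial}$. For
$R\le1.12R_c$ the round trial state gives Eq.~(\ref{robust}) at once. For
larger $R$ use a stadium. By Eqs.~(\ref{omega}) and (\ref{Rc}),
$(\Omega_{\rm trial}+w)/eV$ is at most Eq.~(\ref{x}) with $aR$ replaced by
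$Y=aR+(b-1)R_c^3/3R^2$. From Eq.~(\ref{stadium}),
\begin{equation}
\frac{Y}{R_c}=2\lambda+\left(\frac1{3\lambda}-\lambda^2\right)\frac1z
-\frac1{3z^2}
\le2\lambda+\frac34\left(\frac1{3\lambda}-\lambda^2\right)^2 .
\end{equation}
The right side is below 1.12 for $\lambda=0.45$. Together with $R>1.12R_c$ in
the term $\delta^2/4R$, this proves Eq.~(\ref{robust}). The bound is again
independent of $w$. At 0.1 V it reads $x\le0.84+u/(0.1\ {\rm eV})$.

The least certain input is $w$. Liu {\it et al.} \cite{liu} found that dilute
Li and LiC$_6$ layers on isolated tubes are less stable than the metal. If the
filled state were also unbound, $w\le0$, pristine tubes would not fill and
only the mechanical upper bounds would remain. On the other hand, molten Li
wets clean graphite with a contact angle $\vartheta\approx73^\circ$
\cite{duan}. With the surface tension $\gamma\approx0.4$ J/m$^2$, Young's
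relation gives the rough independent estimate
$w=2\gamma\cos\vartheta/\sigma\approx0.04$ eV, for which $X(R^*)\approx1.0$ at
about 40 mV. By Eq.~(\ref{Rstar}), the flat potential extends beyond
Li$_{0.6}$C for every $0<w<0.16$ eV.

The dependence on the wall stiffness is weaker. A change of $D$ by $\pm30\%$
on lithiation would move the mechanical limit at 0.1 V between 0.70 and 0.82.
We have also neglected the expansion of Li under tension, about 6\% at 0.1 V.
Finally, the results refer to open tubes in equilibrium. The creep of Li
observed inside nanotubes \cite{chen} offers a way to reach that state, but we
have not addressed the rate.

In summary, we have maximized the Li content of SWNT ropes over all radii and
cross sections in a continuum model. Within this model: (1) the saturation
near Li$_{0.6}$C reflects the volume of the (10,10) cell and is not a limit for
ropes in general; (2) the flat potential extends to Li$_{0.84}$C, at 72 mV, for
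a diameter of 2.1 nm; (3) wider tubes are buckled by the Li they store;
(4) the maximum density at a given potential is Eq.~(\ref{main}); (5) stronger
binding cannot raise it above a limit that scales as $(D/V)^{1/3}$ at low
potential. These results point to open tubes of about 2 nm diameter for anode
applications, and to stiffer walls as the way to go further.

\end{document}
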